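# The Codebook Size of Gaussian Sources under Source Uncorrelated Distortions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derpich, Østergaard and Goodwin computed the rate-distortion function $R^\perp(D)$ of a Gaussian source when the reconstruction error must be uncorrelated with the source. Their theorem bounds from below the number of codewords that such a coder needs. We determine this number up to a universal constant factor, for every dimension $N$, every covariance matrix and every distortion $D$. Its logarithm is $NR^\perp(D)+\frac12\log(1+4ND/\alpha)+O(1)$, where $\alpha$ is the parameter in their formula. Once $4ND/\alpha$ exceeds an absolute constant, the error is at most half a nat for the whole vector. For stationary processes, entropy coding cannot reduce the resulting term $\frac12\log N$, and deterministic coders attain it when the spectrum is bounded away from zero and infinity. We also prove the corresponding law for ordinary Gaussian vector quantization.

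## 1 Introduction

A subtractively dithered quantizer placed between a transform and its inverse produces an error that is uncorrelated with the source. Schemes with this property are called *uncorrelated distortion* (UD) coders. Their performance is limited by the following theorem of Derpich, Østergaard and Goodwin [1].

Let $X\in\mathbb R^N$ be zero-mean Gaussian, with covariance eigenvalues $\lambda_k>0$. The least mutual information compatible with an uncorrelated error of power $D$ per dimension is

$$
NR^\perp(D)=\frac12\sum_{k=1}^N\log\Big(1+\frac{\lambda_k}{z_k}\Big),\qquad z_k=\frac12\Big(\sqrt{\lambda_k^2+\alpha\lambda_k}-\lambda_k\Big), \tag{1}
$$

where $\alpha>0$ is fixed by $\sum_kz_k=ND$. Hence the least number $M^\perp(D)$ of codewords of a UD coder satisfies $\log M^\perp(D)\ge NR^\perp(D)$.

How far is this bound from the truth? Entropy-coded dithered lattices come within $O(\log N)$ nats of it [2]. Channel simulation [4] gives other variable-rate upper bounds, and these have recently been sharpened [5, 6]. Akyol and Rose [3] studied the structure of UD quantizers and their first-order limits.

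More is known without the UD constraint. For memoryless sources under average distortion, a redundancy of order $\log N$ was established in [7, 8], and Fan [9] has identified its coefficient in the variable-rate problem. Under the different criterion of excess-distortion probability [10], Tan [11] reaches an $O(1)$ remainder for discrete memoryless sources, and Taşçı and Kostina [12] reach $O(\log N)$ for Gaussian sources with memory. The remainders in these expansions depend on the source and on $D$. To our knowledge, the optimal codebook size has not been found within a factor that is uniform over Gaussian sources, with or without the UD constraint.

We show in Section 2.1 that

$$
\Big|\log M^\perp(D)-NR^\perp(D)-\tfrac12\log\big(1+\tfrac{4ND}{\alpha}\big)\Big|\le C
$$

for an absolute constant $C$, and that $C$ may be replaced by $\frac12$ when $4ND/\alpha$ is large. Thus the coding bound of [1] is raised by an unbounded term, and the new bound is met by fixed-rate coders whose error is exactly uncorrelated with the source. Section 2.2 treats stationary processes. Section 3 gives the analogous result for Shannon's $R(D)$.

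**Notation.** Logarithms are natural, $x_+=\max(x,0)$, and $\gamma=0.5772\ldots$ is Euler's constant. Matrices are bold. We write $\mathbf K_X$ for the covariance matrix of $X$, $|\mathbf A|$ for the determinant, $\|\mathbf A\|_F$ for the Frobenius norm and $\preceq$ for the semidefinite order. The vectors $G$ and $W$ are standard Gaussian. The $M$-point quantization error of a random vector $U$ is

$$e_M(U)=\min_{c_1,\dots,c_M}\mathbb E\min_j\|U-c_j\|^2 .$$

## 2 Codebook Size with Uncorrelated Distortion

We first specify the class of coders, which includes all dithered schemes. Vectors are treated in Section 2.1 and processes in Section 2.2.

**Definition 1.** A *coder* for $X\in\mathbb R^N$ consists of a random element $\Omega$ independent of $X$, a discrete index $J=f(X,\Omega)$ and a square-integrable reconstruction $Y=g(J,\Omega)$. It has *size* $M$ if $J\in\{1,\dots,M\}$, and it is *deterministic* if $\Omega$ is constant. It is *UD* if $\mathbb E[(Y-X)X^T]=\mathbf 0$. Among UD coders with $\mathbb E\|Y-X\|^2\le ND$, let $M^\perp(D)$ be the least size and $H^\perp(D)$ the infimum of $H(J|\Omega)$.

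Clearly $H^\perp(D)\le\log M^\perp(D)$.

### 2.1 $M^\perp(D)$ for Gaussian Random Vector Sources

The main theorem rests on four lemmas. The first two concern ordinary quantization, and the other two transfer the result to UD coders.

For a nonzero $t\in[0,\infty)^N$, the *normalized source* $U$ has components $U_k=\sqrt{1+t_k}\,G_k$. Its parameters are

$$
v_k=\frac{t_k}{1+t_k},\qquad r=\frac12\sum_k\log(1+t_k),\qquad V=\sum_kv_k,\qquad V_2=\sum_kv_k^2 .
$$

Let $m(t)$ be the least $M$ with $e_M(U)\le N$. In Lemmas 1 and 2, the symbols $o(\cdot)$ and $O(\cdot)$ refer to $V\to\infty$ and are **uniform in $N$ and $t$**.

**Lemma 1.** *For every normalized source:*

*(a) $\log m(t)\ge r$.*

*(b) $\log m(t)\ge r+\frac12\log(\pi V)-1-o(1)$.*

*(c) Every coder for $U$ whose output $\hat U$ satisfies $\mathbb E\|U-\hat U\|^2\le N$ has $H(J|\Omega)\ge r+\frac12\log V_2-1$.*

*Proof.* The log-density of $\mathcal N(c,\mathbf I)$ with respect to the law of $U$ is

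$$
\ell_c(u)=r+\tfrac12\sum_k(1-v_k)u_k^2-\tfrac12\|u-c\|^2 .
$$

Hence $\mathbb E\|U-\hat U\|^2\le N$ implies $\mathbb E\,\ell_{\hat U}(U)\ge r$. Take an optimal codebook of size $m=m(t)$ and put $T=\max_j\ell_{c_j}(U)$. Then $\mathbb ET\ge r$ and $\mathbb Ee^T\le m$, so Jensen's inequality gives (a).

Let $\psi(x)=x_+e^{-x}$. For every real $\tau$ and Borel set $B$, a change of measure gives

$$
\mathbb E\big[(\ell_c(U)-\tau)_+1_B(U)\big]=e^{-\tau}\,\mathbb E\big[\psi(\ell_c(c+W)-\tau)\,1_B(c+W)\big]. \tag{2}
$$

Put $b_k=(1-v_k)c_k$. Up to an additive constant, $\ell_c(c+W)$ equals $\sum_k(b_kW_k-\frac12v_kW_k^2)$. By Lemma 6 in the Appendix, the expectation on the right of (2) is therefore at most $\eta(s_c)$, where $s_c^2=\|b\|^2+V_2/2$.

To prove (b), take $\tau=r-1$ and

$$B=\Big\{u:\sum_kv_k(1-v_k)u_k^2\le V+V^{3/4}\Big\}.$$

Chebyshev's inequality gives $\mathbb P(U\notin B)\le2V^{-1/2}$. We claim that the expectation on the right of (2) is at most $(1+o(1))/\sqrt{\pi V}$, uniformly in $c$.

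If $s_c^2\ge V/2-V^{7/8}$, the claim follows from Lemma 6. Otherwise consider

$$L=\sum_k\big[(b_k+(1-v_k)W_k)^2-W_k^2\big].$$

Its mean and variance satisfy

$$
\mathbb EL=s_c^2+\tfrac12V_2-2V\le-V-V^{7/8},\qquad \operatorname{Var}L\le4\|b\|^2+8V_2\le16s_c^2\le8V .
$$

At $u=c+W$ we have $2(\ell_c(u)-r)=\sum_kv_k(1-v_k)u_k^2+L$. The integrand thus vanishes unless $L\ge-V-V^{3/4}-2$. By Chebyshev's inequality this event has probability $O(V^{-3/4})$. Since $\psi\le1$, the claim follows.

On $B$, bound $(T-\tau)_+$ by $\sum_j(\ell_{c_j}(U)-\tau)_+$. Off $B$, use $x_+\le\log V+e^x/V$. We obtain

$$
1\le\mathbb E(T-\tau)_+\le me^{-\tau}\frac{1+o(1)}{\sqrt{\pi V}}+\frac{2\log V}{\sqrt V}+\frac{me^{-\tau}}V ,
$$

which proves (b).

For (c), assume $H(J|\Omega)<\infty$ and condition on $\Omega$. Let $c_j$ be the codewords and $p_j$ their probabilities. Lemma 6 gives $\eta(s_c)\le V_2^{-1/2}$ for all $c$. By (2) with $B=\mathbb R^N$,

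$$
\mathbb E[\ell_{c_J}(U)+\log p_J]\le\tau+\sum_j\mathbb E(\ell_{c_j}(U)+\log p_j-\tau)_+\le\tau+e^{-\tau}V_2^{-1/2}.
$$

Take $\tau=-\frac12\log V_2$ and average over $\Omega$. ∎

**Lemma 2.** *Suppose that all $t_k>0$. Then, with $C_q$ the absolute constant of Lemma 5:*

*(a) $\log m(t)\le r+(4V+1)\log(3C_q)$.*

*(b) $\log m(t)\le r+\frac12\log(\pi V)+\frac12-\gamma+o(1)$.*

*Proof.* (a) Order the $t_k$ decreasingly and put $n=\min(N,\lceil4V\rceil)$. For $k\le n$, Lemma 5 quantizes $U_k$ with mean squared error at most $\frac12$ using

$$\lceil C_q\sqrt{2(1+t_k)}\rceil\le3C_q\sqrt{1+t_k}$$

levels. Reproduce the other components by zero. If $n=N$, we are done. Otherwise $v_k\le\frac14$ for $k>n$, so that $t_k\le\frac43v_k$. The total error is then at most $n/2+(N-n)+\frac43V\le N$.

(b) We use the union of a product codebook, which handles rare events, and a random codebook.

*The product codebook.* If $t_k\ge3$, quantize $U_k$ with $\lfloor\sqrt{1+t_k}\rfloor$ levels as in Lemma 5. If $t_k<3$, reproduce it by zero. This uses at most $e^r$ codewords. Call the output $\tilde U$. The $L^2$ norm of $(U_k-\tilde U_k)^2-G_k^2$ is at most $4C_q^2+\sqrt3$ in the first case and equals $\sqrt3\,t_k$ in the second. Both are at most an absolute constant times $v_k$. Hence

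$$
\big\|\,\|U-\tilde U\|^2-\|G\|^2\big\|_{L^2}=O(V). \tag{3}
$$

*The random codebook.* Fix $\delta\in(0,1)$ and put

$$
\sigma^2=V-\tfrac12V_2\in[V/2,V],\qquad \kappa=\frac{V_2}{4\sigma^2}-\gamma+2\delta,\qquad M_1=\big\lceil e^{r+\kappa}\sqrt{2\pi\sigma^2}\,\big\rceil .
$$

Draw $Y_1,\dots,Y_{M_1}$ independently from $\mathcal N(0,\operatorname{diag}t)$. Let $F_u$ be the distribution function of $\frac12\|u-Y_1\|^2$. It is continuous and strictly increasing on $[0,\infty)$. Define

$$
d=\tfrac12\min_j\|U-Y_j\|^2,\qquad \Gamma=-\log F_U(d)-\log M_1 .
$$

Given $U$, the variable $\Gamma+\log M_1$ is the maximum of $M_1$ independent unit exponentials. This maximum has the law of $\sum_{j\le M_1}\mathcal E_j/j$, with the $\mathcal E_j$ again independent unit exponentials. Thus $\Gamma$ is independent of $U$ and $\gamma\le\mathbb E\Gamma\le1$. By Lemma 5, $\mathbb E\Gamma^{12}=O(1)$.

Let $\Phi$ and $\rho$ be the functions of Lemma 7 at $u=U$, and put $\Xi=\frac12\sum_kv_k(G_k^2-1)$. Direct computation gives

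$$
\rho(1)=r+\Xi,\qquad \Phi'(1)=\tfrac12\|G\|^2-\Xi,\qquad -\Phi''(1)=\sigma^2+\sum_kv_k(1-v_k)(G_k^2-1).
$$

Set $\Delta=\kappa-\delta+\Gamma-\Xi$, so that $\mathbb E\Delta^2=V_2/2+O(1)$. Consider the event

$$
\mathcal G=\big\{|\Delta|\le V^{3/4},\ |\Phi''(1)+\sigma^2|\le V^{3/4}\big\}.
$$

Lemma 5 and Markov's inequality for twelfth moments give $\mathbb P(\mathcal G^c)=O(V^{-3})$.

*The error on $\mathcal G$.* By (9) in the Appendix, both $-\Phi''(\beta)$ and $\rho'(\beta)=-\beta\Phi''(\beta)$ equal $(1+o(1))\sigma^2$, uniformly on $\mathcal G$ and on the interval $|\beta-1|\le3V^{-1/4}$. For large $V$, this interval therefore contains a $\beta$ with

$$
\rho(\beta)=\rho(1)+\Delta=r+\kappa-\delta+\Gamma,\qquad \beta-1=(1+o(1))\Delta/\sigma^2 .
$$

Again for large $V$, Lemma 7 yields

$$
F_U(\Phi'(\beta))\ge\frac{e^{-\rho(\beta)-\delta}}{\sqrt{2\pi\sigma^2}}\ge\frac{e^{-\Gamma}}{M_1}=F_U(d).
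$$

Hence $d\le\Phi'(\beta)$. Integrating $(\Phi'+\rho)'(x)=(1-x)\Phi''(x)$ from $1$ to $\beta$, we find that on $\mathcal G$

$$
d-\tfrac12\|G\|^2\le-\kappa+\delta-\Gamma+(1+o(1))\frac{\Delta^2}{2\sigma^2}. \tag{4}
$$

*The average error.* Let $\hat U$ be the point nearest to $U$ in the union of the two codebooks. Use (4) on $\mathcal G$, and (3) with the Cauchy–Schwarz inequality on $\mathcal G^c$. This gives

$$
\tfrac12\big(\mathbb E\|U-\hat U\|^2-N\big)\le-\kappa+\delta-\gamma+\frac{V_2}{4\sigma^2}+o(1)=-\delta+o(1).
$$

For large $V$, some realization of the codebook therefore has error at most $N$. So $m(t)\le M_1+e^r$. With $y=\sigma^2/V\in[\frac12,1]$, this reads

$$
\log m(t)\le r+\tfrac12\log(2\pi V)+\tfrac12\big(\log y+y^{-1}-1\big)-\gamma+2\delta+o(1).
$$

Finally, $\log y+y^{-1}-1\le1-\log2$ on $[\frac12,1]$, and $\delta$ is arbitrary. ∎

**Remark 1.** The change of measure in Lemma 1 is that of tilted-information converses [10]. Fan [9, Lemma 2] uses the weight $xe^{-x}$ in a variable-rate converse for memoryless sources, and part (c) is a Gaussian counterpart of that bound. Representing a random code by uniform order statistics is standard; see [13]. The constants $1$ and $\gamma$ have the same origin as in Zador's high-resolution bounds [14]. The additional work here lies in making all estimates uniform in $t$, whose entries may be arbitrarily large or small.

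The next lemma reduces UD coding to ordinary quantization. It does not require Gaussianity.

**Lemma 3.** *Let $X$ have zero mean and positive-definite covariance, and let $M\ge2$. The infimum of $\mathbb E\|Y-X\|^2$ over UD coders of size $M$ equals*

$$
\max_{\mathbf A\in\mathbb R^{N\times N}}\big\{e_M(\mathbf AX)-\mathbb E\|\mathbf AX-X\|^2\big\}.
$$

*Proof.* Let $\varphi(\mathbf B)$ be the infimum of $\mathbb E\|Y-X\|^2$ over coders of size $M$ with $\mathbb E[(Y-X)X^T]=\mathbf B$. Coders can be mixed by means of $\Omega$, so $\varphi$ is convex.

It is also finite everywhere. Indeed, the two-point coder $Y=c\,1_{\{w^TX>0\}}$ has $\mathbb E[YX^T]=ca_w^T$, where $a_w=\mathbb E[X1_{\{w^TX>0\}}]$. Since $w^Ta_w>0$ for every $w\ne0$, the vectors $a_w$ span $\mathbb R^N$. Every matrix is thus an average of $N$ matrices of the form $ca_w^T$.

For a coder with cross-correlation $\mathbf B$, expanding the square gives

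$$
\mathbb E\|Y-\mathbf AX\|^2-\mathbb E\|\mathbf AX-X\|^2=\mathbb E\|Y-X\|^2-2\operatorname{tr}[(\mathbf A-\mathbf I)\mathbf B^T]. \tag{5}
$$

Taking the infimum over all coders of size $M$,

$$
e_M(\mathbf AX)-\mathbb E\|\mathbf AX-X\|^2=\inf_{\mathbf B}\big\{\varphi(\mathbf B)-2\operatorname{tr}[(\mathbf A-\mathbf I)\mathbf B^T]\big\}\le\varphi(\mathbf 0).
$$

Equality holds when $2(\mathbf A-\mathbf I)$ is a subgradient of $\varphi$ at $\mathbf 0$. Such a subgradient exists because $\varphi$ is finite and convex. ∎

To apply Lemma 3, one codebook size must serve for every $\mathbf A$. The last lemma shows that any increase in $V$ caused by changing $\mathbf A$ is paid for by a decrease in $r$.

**Lemma 4.** *Let $\mu_k\ge0$, not all zero. Let $w_k\in(0,1)$ satisfy $\sum_kw_k=V$ and $-\frac12\sum_k\log(1-w_k)\le r$. Then there is a vector $t'$ with positive entries, and with parameters $r'\le r$ and $V'$, such that*

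$$
e_{m(t')}\big((\sqrt{\mu_k}\,G_k)_k\big)\le\sum_k\mu_k(1-w_k)
$$

*and*

$$
r'+\tfrac12\log(1+V')\le r+\tfrac12\log(1+V)+\frac1{1+V}.
$$

*Proof.* Rescale the $\mu_k$ so that $\sum_k\min(\mu_k,1)=\sum_k\mu_k(1-w_k)$. Let $t'$ list the numbers $\mu_k-1$ that are positive. Quantize the corresponding components jointly with $m(t')$ codewords, and reproduce the others by zero. The error is at most $\sum_k\min(\mu_k,1)$, which proves the first inequality.

Put $v_k'=1-1/\max(\mu_k,1)$ and $x_k=(1-w_k)/(1-v_k')$. For each $k$ we have $x_k-1\le\mu_k(1-w_k)-\min(\mu_k,1)$. Hence $\sum_k(x_k-1)\le0$, and

$$
r-r'\ge-\tfrac12\sum_k\log x_k\ge\tfrac12\sum_k(x_k-1-\log x_k)\ge\tfrac14\sum_k(1-x_k)_+^2\ge0 .
$$

By the Cauchy–Schwarz inequality,

$$
V'-V=\sum_k(x_k-1)(1-v_k')\le\sum_kv_k'(1-x_k)_+\le2\sqrt{(1+V')(r-r')} .
$$

It follows that $\sqrt{1+V'}\le\sqrt{1+V}+2\sqrt{r-r'}$. Therefore

$$
\tfrac12\log\frac{1+V'}{1+V}\le2\sqrt{\frac{r-r'}{1+V}}\le r-r'+\frac1{1+V}.\qquad∎
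$$

We can now state the main result.

**Theorem 1.** *There are absolute constants $C$ and $V_0$ with the following property. Let $X\in\mathbb R^N$ be zero-mean Gaussian with positive-definite covariance, and let $D>0$. Take $\alpha$ and $z_k$ from (1), and put $V=4ND/\alpha$. Then:*

*(i) In all cases,*

$$
\big|\log M^\perp(D)-NR^\perp(D)-\tfrac12\log(1+V)\big|\le C .
$$

*(ii) If $V>V_0$, the same holds with $\frac12$ in place of $C$.*

*(iii) Variable-rate coders obey*

$$
H^\perp(D)\ge NR^\perp(D)+\tfrac12\log\Big(\frac{16}{\alpha^2}\sum_kz_k^2\Big)-1\ge NR^\perp(D)+\tfrac12\log\frac{V^2}N-1 .
$$

*Proof.* After an orthogonal transformation, $\mathbf K_X=\operatorname{diag}(\lambda_k)$. Put $\theta=\alpha/4$ and $t_k=\lambda_k/z_k$. From (1) we have $z_k(\lambda_k+z_k)=\theta\lambda_k$. Therefore

$$
v_k=z_k/\theta,\qquad \theta t_k=\lambda_k+z_k,\qquad r=NR^\perp(D),\qquad \sum_kv_k=4ND/\alpha=V. \tag{6}
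$$

With $\mathbf A^\star=\operatorname{diag}(1/v_k)$, the vector $U=\mathbf A^\star X/\sqrt\theta$ is the normalized source associated with $t$.

*Lower bounds.* Consider a UD coder with distortion at most $D$. By (5),

$$
\mathbb E\|Y-\mathbf A^\star X\|^2\le\sum_kz_k+\sum_k\frac{z_k^2}{\lambda_k}=N\theta .
$$

So $Y/\sqrt\theta$ reproduces $U$ with error at most $N$. Lemma 1(c) and the inequality $V_2\ge V^2/N$ give (iii).

Conditioning on $\Omega$ also shows that $M^\perp(D)\ge m(t)$. Since $\frac12\log\pi-1=-0.427\ldots$, Lemma 1(b) gives the lower bound in (ii). For $V\le V_0$, Lemma 1(a) gives the lower bound in (i).

*Upper bounds.* Fix $\mathbf A\neq\mathbf 0$. By the singular value decomposition, we may write $X=\mathbf K_X^{1/2}\mathbf OG$ with $\mathbf O$ orthogonal, in such a way that $\mathbf AX$ is an orthogonal image of a vector $(\sqrt{\mu_k}\,G_k)_k$.

Let $Y^\star=X+Z^\star$, where $Z^\star\sim\mathcal N(0,\operatorname{diag}(z_k))$ is independent of $X$. The conditional covariance of $G$ given $Y^\star$ is $\mathbf O^T\operatorname{diag}(1-v_k)\mathbf O$. Call its diagonal entries $1-w_k$. Then $w_k\in(0,1)$ and $\sum_kw_k=V$, and Hadamard's inequality gives $-\frac12\sum_k\log(1-w_k)\le r$. Moreover,

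$$
\sum_k\mu_k(1-w_k)=\mathbb E\big\|\mathbf AX-\mathbb E[\mathbf AX|Y^\star]\big\|^2\le\mathbb E\|\mathbf AX-Y^\star\|^2=\mathbb E\|\mathbf AX-X\|^2+ND .
$$

Take $t'$ from Lemma 4. For every $M\ge m(t')$ we obtain

$$
e_M(\mathbf AX)-\mathbb E\|\mathbf AX-X\|^2\le ND. \tag{7}
$$

This also holds trivially for $\mathbf A=\mathbf 0$.

Now $\frac12\log\pi+\frac12-\gamma=0.4951\ldots$. By Lemma 2 there are absolute constants $V_1$ and $C_1\ge1$ such that

$$\log m(t')\le r'+\tfrac12\log(1+V')+C_1,$$

and such that $C_1$ may be replaced by $0.496$ when $V'\ge V_1$. Lemma 4 then gives

$$
\log m(t')\le\Lambda(D):=r+\tfrac12\log(1+V)+c,\qquad c=C_1+1 .
$$

If $V>V_0$ and $V_0$ is large enough, we may take $c=\frac12$. For $V'\ge V_1$ this follows from $0.496+1/(1+V)\le\frac12$. For $V'<V_1$ it follows from $r'\le r$ and $\frac12\log(1+V_1)+C_1\le\frac12\log(1+V)$.

The bound $\Lambda(D)$ does not depend on $\mathbf A$. By (7) and Lemma 3, the infimum of the distortion over UD coders of size $\lfloor e^{\Lambda(D)}\rfloor\ge2$ is at most $D$. Applying this at $D'<D$ gives $\log M^\perp(D)\le\Lambda(D')$. Since $r$ and $V$ are continuous in the distortion, letting $D'\uparrow D$ completes the proof. ∎

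**The roles of $V$ and of the dither.** By (6), $V=\sum_k\lambda_k/(\lambda_k+z_k)$ is the trace of the Wiener filter for the optimal test channel of [1]. It is an effective dimension, and $V\le\min\{N,\,2NR^\perp(D)\}$.

The shared randomness $\Omega$ cannot be dropped from Theorem 1. For a deterministic coder of size $M$, the matrix $\mathbb E[YX^T]$ has rank at most $M-1$, so the UD property forces $M>N$. On the other hand, for $\mathbf K_X=\mathbf I$ and $D=N$, Theorem 1 shows that $M^\perp(D)$ is bounded in $N$.

### 2.2 $M^\perp(D)$ for Gaussian Stationary Random Processes

Let $X$ be a zero-mean stationary Gaussian process, with autocorrelation $R_X[j]$ and spectrum $S_X>0$ a.e. Write

$$
\langle f\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}f(S_X(\omega))\,d\omega,\qquad z_a(\lambda)=\tfrac12\big(\sqrt{\lambda^2+a\lambda}-\lambda\big).
$$

The rate-distortion function found in [1, Theorem 2] is $R^\perp(D)=\langle\frac12\log(1+\lambda/z_\alpha(\lambda))\rangle$, where $\langle z_\alpha\rangle=D$. A subscript $N$ marks quantities that belong to the block $(X_1,\dots,X_N)$. In this subsection, $O(1)$ refers to $N\to\infty$ and may depend on $S_X$ and $D$.

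**Theorem 2.** *For every $D>0$:*

*(i) Both $H_N^\perp(D)$ and $\log M_N^\perp(D)$ equal $NR_N^\perp(D)+\frac12\log N+O(1)$. Moreover, $R_N^\perp(D)\ge R^\perp(D)$.*

*(ii) If $S_X\ge\lambda_->0$ and $\sum_j|j|R_X[j]^2<\infty$, then both equal $NR^\perp(D)+\frac12\log N+O(1)$.*

*(iii) If $0<\lambda_-\le S_X\le\lambda_+<\infty$, then the expansion in (i) is attained by deterministic fixed-rate UD coders.*

*Proof.* Define

$$\phi_a(\lambda)=\min_{z>0}\big\{\tfrac12\log(1+\lambda/z)+2z/a\big\}.$$

The minimum is attained at $z_a(\lambda)$, and $\phi_a''(\lambda)=-1/(2\lambda^2\sqrt{1+a/\lambda})$. Substituting the optimal noise variances for $z$ shows that

$$
R_N^\perp(D)=\max_{a>0}\Big\{\frac1N\sum_k\phi_a(\lambda_k)-\frac{2D}a\Big\},\qquad R^\perp(D)=\max_{a>0}\Big\{\langle\phi_a\rangle-\frac{2D}a\Big\}, \tag{8}
$$

with maxima at $\alpha_N$ and $\alpha$ respectively.

Let $q_k$ be orthonormal eigenvectors of the block covariance matrix, and define probability measures

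$$d\nu_k=\Big|\sum_jq_{k,j}e^{ij\omega}\Big|^2\frac{d\omega}{2\pi}.$$

They satisfy $\int S_X\,d\nu_k=\lambda_k$ and $\sum_kd\nu_k=N\,d\omega/2\pi$.

(i) Jensen's inequality gives $\frac1N\sum_kf(\lambda_k)\ge\langle f\rangle$ for concave $f$. With $f=\phi_\alpha$, this yields $R_N^\perp\ge R^\perp$. With $f=z_\alpha$, it yields $\alpha_N\le\alpha$. Hence $4ND/\alpha\le V_N\le N$, and Theorem 1(i) and (iii) give the expansion.

(ii) We follow the trace argument of [15]. Taylor's formula under each $\nu_k$, followed by Parseval's identity, gives for every $a$

$$
\sum_k\phi_a(\lambda_k)-N\langle\phi_a\rangle\le\frac1{4\lambda_-^2}\Big(N\langle\lambda^2\rangle-\sum_k\lambda_k^2\Big)=\frac1{4\lambda_-^2}\sum_j\min(|j|,N)R_X[j]^2 .
$$

The right side is bounded. By (8), $NR_N^\perp=NR^\perp+O(1)$.

(iii) Form $\theta$, $t$ and $U$ as in (6), at a distortion $D'\in[D/2,D]$. Then $D/2\le\theta\le\alpha/4$, so every $t_k$ lies between $t_-=4\lambda_-/\alpha$ and $t_+=1+2\lambda_+/D$. All constants below are uniform in $D'$.

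Lemma 2 provides a deterministic index $J$ with two properties:

- It takes at most $e^{r+O(1)}\sqrt N$ values.
- The covariance $\mathbf E$ of $U-\mathbb E[U|J]$ has trace at most $N$.

We claim that these two properties imply $\|\mathbf E-\mathbf I\|_F=O(1)$. Since $J$ is discrete, $\mathbf 0\prec\mathbf E\preceq\mathbf K_U$. So $\mathbf E^{-1/2}U$ is an orthogonal image of a normalized source, with parameters

$$
r'=r-\tfrac12\log|\mathbf E|,\qquad V'=N-\operatorname{tr}(\mathbf K_U^{-1}\mathbf E)\ge\frac{Nt_-}{1+t_-}.
$$

The index $J$ reproduces this source with error $N$. Lemma 1(c) then gives $-\log|\mathbf E|\le O(1)$. The eigenvalues $\epsilon_k$ of $\mathbf E$ lie in $(0,1+t_+]$, so

$$
\frac{\|\mathbf E-\mathbf I\|_F^2}{2(1+t_+)^2}\le\sum_k(\epsilon_k-1-\log\epsilon_k)=O(1),
$$

as claimed.

Let $\mathbf P$ project onto the eigenvectors of $\mathbf E$ with eigenvalue above $1+t_-/3$. By the claim, its rank is $O(1)$. Append to $J$ a description of $\mathbf PU$ with $O(1)$ values and mean squared error at most $t_-/3$. Call the new index $J_1$ and its error covariance $\mathbf E_1\preceq\mathbf E$. For every unit vector $x$,

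$$
\|\mathbf E_1^{1/2}x\|\le\sqrt{t_-/3}\,\|\mathbf Px\|+\sqrt{1+t_-/3}\,\|x-\mathbf Px\|\le\sqrt{1+2t_-/3}.
$$

Put $\mathbf F=\mathbf E_1-\mathbf I$ and $\mathbf T=\operatorname{diag}t$. Then $\operatorname{tr}\mathbf F\le0$, and the claim applied to $J_1$ gives $\|\mathbf F\|_F=O(1)$. The covariance of $\mathbb E[U|J_1]$ is $\mathbf C=\mathbf T-\mathbf F\succeq(t_-/3)\mathbf I$.

We now correct the centroids linearly, as in [3, Theorem 1], by setting

$$Y=\sqrt\theta\,\mathbf T\mathbf C^{-1}\mathbb E[U|J_1].$$

Then $\mathbb E[YU^T]=\sqrt\theta\,\mathbf T=\mathbb E[XU^T]$, so the coder is UD. Using (6) and the identity $\mathbf T\mathbf C^{-1}\mathbf T=\mathbf T+\mathbf F+\mathbf F\mathbf C^{-1}\mathbf F$, we get

$$
\mathbb E\|Y-X\|^2=\mathbb E\|Y\|^2-\mathbb E\|X\|^2=ND'+\theta\operatorname{tr}(\mathbf F+\mathbf F\mathbf C^{-1}\mathbf F)\le ND'+c
$$

for a constant $c$. For large $N$, choose $D'=D-c/N$. By (8), this increases $NR_N^\perp$ by at most $2c/(4\theta)\le c/D$. ∎

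**Remark 2.** Attaining $R^\perp(D)$ exactly requires a Gaussian error [1], and it is argued in [3] that quantizers approaching this bound must be randomized. Part (iii) shows that deterministic coders do approach it, and at the optimal speed.

## 3 Comparison with $R(D)$

Lemmas 1 and 2 also settle the unconstrained problem. Let $X$ be as in Theorem 1, let $0<ND<\operatorname{tr}\mathbf K_X$, and let $\vartheta$ be the water level defined by $\sum_k\min(\lambda_k,\vartheta)=ND$. Shannon's function is given by $NR(D)=\frac12\sum_k(\log(\lambda_k/\vartheta))_+$. Let $M(D)$ be the least $M$ with $e_M(X)\le ND$.

**Theorem 3.** *Put $V_S=\sum_k(1-\vartheta/\lambda_k)_+$. There are absolute constants $C$ and $V_0$ such that*

$$
\big|\log M(D)-NR(D)-\tfrac12\log(1+V_S)\big|\le C ,
$$

*and $C$ may be replaced by $\frac12$ when $V_S>V_0$.*

*Proof.* Assume that $\mathbf K_X$ is diagonal and put $t_k=(\lambda_k/\vartheta-1)_+$. This vector has $r=NR(D)$ and $V=V_S$.

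For the upper bound, apply Lemma 2 to the components of $X/\sqrt\vartheta$ with $t_k>0$, and reproduce the rest by zero.

For the lower bound, let $X'$ be independent of $X$, with independent zero-mean Gaussian components of variances $(\vartheta-\lambda_k)_+$. Approximating $X+X'$ by the codeword nearest to $X$ shows that

$$e_{M(D)}(X+X')\le ND+\mathbb E\|X'\|^2=N\vartheta .$$

Since $(X+X')/\sqrt\vartheta$ is the normalized source associated with $t$, Lemma 1 applies. ∎

Theorems 1 and 3 together give the cost of the UD constraint in codewords:

$$
\log\frac{M^\perp(D)}{M(D)}=N\big[R^\perp(D)-R(D)\big]+\tfrac12\log\frac{1+4ND/\alpha}{1+V_S}+O(1),
$$

where the remainder is bounded by an absolute constant. The first term is the gap studied in [1].

## 4 Concluding Remarks

The bound $e^{NR^\perp(D)}$ of [1] underestimates the size of the best UD coder by the factor $\sqrt{1+4ND/\alpha}$, up to universal constants, for every Gaussian vector and every distortion. For stationary processes, the redundancy per sample over the block rate-distortion function is $\frac{\log N}{2N}+O(\frac1N)$, with or without entropy coding.

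We have not computed $C$ or $V_0$. Our bounds determine the variable-rate optimum $H^\perp(D)$ within a universal constant only when $\sum_kv_k^2$ is comparable to $\sum_kv_k$, or when the latter is bounded.

## 5 Appendix

**Lemma 5 (known results).**

*(a) [16, Theorems 4.12 and 6.2] The minimum defining $e_M(U)$ is attained whenever $\mathbb E\|U\|^2<\infty$. There is an absolute constant $C_q\ge1$ such that, for every $n\ge1$, some quantizer $q$ with at most $n$ levels satisfies $\|G_1-q(G_1)\|_{L^4}\le C_q/n$.*

*(b) (Marcinkiewicz–Zygmund) If the $\xi_k$ are i.i.d. and centered, then $\|\sum_ka_k\xi_k\|_{L^{12}}\le C\|\xi_1\|_{L^{12}}(\sum_ka_k^2)^{1/2}$ with $C$ absolute.*

*(c) (Prékopa [17]) Marginals of log-concave functions are log-concave.*

**Lemma 6.** *Let $v_k\in[0,1]$ and $Z=\sum_k(b_kW_k-\frac12v_kW_k^2)$, and put $s^2=\sum_k(b_k^2+\frac12v_k^2)>0$. Then, for $\psi(x)=x_+e^{-x}$ and every real $a$,*

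$$
\mathbb E\,\psi(Z-a)\le\eta(s):=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}e^{-\frac12s^2\sin^2\omega}\,d\omega .
$$

*Moreover, $\eta(s)\le\sqrt{\pi/8}\,/s$, and $s\eta(s)\to1/\sqrt{2\pi}$ as $s\to\infty$.*

*Proof.* Since $\log(1+x)\ge x/(1+x)$ and $v_k\le1$,

$$
|\mathbb Ee^{iyZ}|=\prod_k(1+v_k^2y^2)^{-1/4}\exp\Big(-\frac{b_k^2y^2}{2(1+v_k^2y^2)}\Big)\le\exp\Big(-\frac{s^2y^2}{2(1+y^2)}\Big).
$$

The Fourier transform of $\psi$ has modulus $1/(1+y^2)$. Fourier inversion and the substitution $y=\tan\omega$ give the first bound. The other two statements follow from $|\sin\omega|\ge2|\omega|/\pi$ and dominated convergence. ∎

The last lemma is a uniform form of the classical saddle-point estimate for lower tails; compare [18].

**Lemma 7.** *Let $Y\sim Q=\mathcal N(0,\operatorname{diag}t)$ with all $t_k>0$. For $u\in\mathbb R^N$ and $\beta>0$, define*

$$
\Phi(\beta)=-\log\mathbb Ee^{-\beta\|u-Y\|^2/2}=\frac12\sum_k\Big[\log(1+\beta t_k)+\frac{\beta u_k^2}{1+\beta t_k}\Big].
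$$

*Put $\rho(\beta)=\Phi(\beta)-\beta\Phi'(\beta)$ and $s^2=-\beta^2\Phi''(\beta)$. Then*

$$
\mathbb P\big(\tfrac12\|u-Y\|^2\le\Phi'(\beta)\big)\ge(1-o(1))\frac{e^{-\rho(\beta)}}{\sqrt{2\pi s^2}}\qquad\text{as }s\to\infty,
$$

*uniformly in $N$, $t$, $u$ and $\beta$.*

*Proof.* Differentiation gives

$$
-\Phi''(\beta)=\sum_k\Big[\frac{t_k^2}{2(1+\beta t_k)^2}+\frac{t_ku_k^2}{(1+\beta t_k)^3}\Big].
$$

Hence, for $|h|<1$,

$$
(1+|h|)^{-3}\le\frac{\Phi''(\beta+h\beta)}{\Phi''(\beta)}\le(1-|h|)^{-3}. \tag{9}
$$

It suffices to prove the bound along an arbitrary sequence of instances with $s\to\infty$. Put $\xi=\beta(\frac12\|u-Y\|^2-\Phi'(\beta))$, and let $\tilde Q$ be the probability measure with $d\tilde Q/dQ=e^{\rho(\beta)-\xi}$. For fixed $x$ and $h=x/s$, Taylor's formula and (9) give

$$
\log\mathbb E_{\tilde Q}\,e^{-x\xi/s}=\Phi(\beta)+h\beta\Phi'(\beta)-\Phi(\beta+h\beta)\longrightarrow x^2/2 .
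$$

Let $\zeta=\xi+\mathcal E$, where $\mathcal E$ is an independent unit exponential. Under $\tilde Q$, both $\xi/s$ and $\zeta/s$ then converge in law to $\mathcal N(0,1)$. The density of $\zeta$ is

$$
f(x)=\mathbb E_{\tilde Q}\big[e^{\xi-x}1_{\{\xi\le x\}}\big]=e^{\rho(\beta)-x}\,Q(\xi\le x).
$$

Since $\xi$ is a convex function of $Y$, Lemma 5(c) shows that $f$ is log-concave. It is therefore nondecreasing on $(-\infty,0]$ or nonincreasing on $[0,\infty)$. For every $\epsilon>0$,

$$
sf(0)\ge\frac1\epsilon\min\big\{\mathbb P(-\epsilon\le\zeta/s\le0),\ \mathbb P(0\le\zeta/s\le\epsilon)\big\}\longrightarrow\frac1\epsilon\,\mathbb P(0\le G_1\le\epsilon).
$$

Letting $\epsilon\downarrow0$ gives $\liminf sf(0)\ge1/\sqrt{2\pi}$, which is the assertion. ∎

## References

[1] M. S. Derpich, J. Østergaard and G. C. Goodwin, "The quadratic Gaussian rate-distortion function for source uncorrelated distortions," arXiv:0801.1703, 2008.

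[2] M. S. Derpich, J. Østergaard and D. E. Quevedo, "Achieving the quadratic Gaussian rate-distortion function for source uncorrelated distortions," arXiv:0801.1718, 2008.

[3] E. Akyol and K. Rose, "On constrained randomized quantization," arXiv:1206.2974, 2012.

[4] C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," arXiv:1701.02827, 2017.

[5] C. T. Li, "The optimal constant for one-shot channel simulation and strong functional representation lemma," arXiv:2611.13397, 2026.

[6] G. Flamich, S. Hill, F. Alajaji and T. Linder, "Functional information, optimal channel simulation and lossy source coding," arXiv:2611.20279, 2026.

[7] Z. Zhang, E.-H. Yang and V. K. Wei, "The redundancy of source coding with a fidelity criterion, Part one: Known statistics," *IEEE Trans. Inf. Theory*, vol. 43, 1997.

[8] E.-H. Yang and Z. Zhang, "On the redundancy of lossy source coding with abstract alphabets," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

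[9] Y. Fan, "Exact redundancy under average and almost-sure distortion constraints," arXiv:2611.19729, 2026.

[10] V. Kostina and S. Verdú, "Fixed-length lossy compression in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[11] V. Y. F. Tan, "Third-order asymptotics for fixed-length lossy compression of discrete memoryless sources," arXiv:2611.13573, 2026.

[12] E. Taşçı and V. Kostina, "Dispersion of Gaussian sources with memory," arXiv:2602.09176, 2026.

[13] N. Elkayam and M. Feder, "One shot approach to lossy source coding under average distortion constraints," arXiv:2001.03983, 2020.

[14] P. L. Zador, "Asymptotic quantization error of continuous signals and the quantization dimension," *IEEE Trans. Inf. Theory*, vol. 28, 1982.

[15] A. Laptev and Yu. Safarov, "Szegő type limit theorems," *J. Funct. Anal.*, vol. 138, 1996.

[16] S. Graf and H. Luschgy, *Foundations of Quantization for Probability Distributions*, Lecture Notes in Mathematics 1730, Springer, 2000.

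[17] A. Prékopa, "On logarithmic concave measures and functions," *Acta Sci. Math. (Szeged)*, vol. 34, 1973.

[18] M. A. Lifshits, "On the lower tail probabilities of some random series," *Ann. Probab.*, vol. 25, 1997.
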